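\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Dt}{\tilde\Delta}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}

\title{Real quartic conic bundles and the signatures of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L.~Ji and M.~Ji exhibited rational and irrational real conic bundles over $\PP^2$ with discriminant quartics of prescribed isotopy type, and gave rationality criteria for double covers of $\PP^1\times\PP^2$ branched in bidegree $(2,2)$. We give short proofs of both results using the quadric surface fibration on these double covers. When this fibration has no section, the signatures of its fibers give the Betti numbers of a plane region bounded by the quartic, and irrationality follows from connectedness or from a parity argument. The examples come from two families that can be checked by hand. No Prym varieties, bitangents or computer calculations are needed.
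\end{abstract}

\maketitle

\section{Introduction}

A real variety that is rational over $\C$ need not be rational over $\R$. This paper concerns that phenomenon for conic bundles $X\to\PP^2$ whose discriminant curve $\Delta$ is a smooth quartic. Varieties, sections and rationality are over $\R$ unless we say otherwise.

The components of the singular fibers form an \'etale double cover $\Dt\to\Delta$. By Zeuthen's classification \cite{Zeu}, $\Delta(\R)$ consists either of at most four non-nested ovals or of two nested ovals. Our aim is a simpler proof of the following theorem of L.~Ji and M.~Ji \cite[Theorem 1.1]{JJ}. Part (6) and two of the irrational examples are due to Frei, Ji, Sankar, Viray and Vogt \cite{FJSVV}.

\begin{thm}\label{thm:main}
Among the geometrically standard real conic bundles $X\to\PP^2$ with smooth quartic discriminant $\Delta$ and with $\Dt(\R)=\emptyset$, all of the following occur.
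\begin{enumerate}
\item With $\Delta(\R)$ empty: rational $X$, irrational $X$ having real points, and $X$ having no real points.
\item With one oval: rational $X$ and irrational $X$.
\item With two non-nested ovals: rational $X$, irrational $X$ with $X(\R)$ connected, and irrational $X$ with $X(\R)$ disconnected.
\item With two nested ovals, and also with three ovals: rational $X$, and irrational $X$ with $X(\R)$ disconnected.
\item With four ovals: rational $X$.
\end{enumerate}
On the other hand:
\begin{enumerate}
\item[(6)] Every geometrically standard real conic bundle over $\PP^2$ with smooth quartic discriminant and $\Dt(\R)\neq\emptyset$ is rational.
\end{enumerate}
\end{thm}

As in \cite{FJSVV,JJ}, the examples are double covers $Y$ of $\PP^1_{[t_0:t_1]}\times\PP^2_{[u:v:w]}$ with equation
\begin{equation}\label{eq:Y}
z^2=q_t:=t_0^2Q_1+2t_0t_1Q_2+t_1^2Q_3,
\end{equation}
where the $Q_i$ are real quadratic forms in $u,v,w$. The projection $\pi_2\colon Y\to\PP^2$ is a conic bundle, and $\pi_1\colon Y\to\PP^1$ is a quadric surface bundle. Our argument also gives the known rationality criteria for $Y$. These involve the intermediate Jacobian torsor (IJT) obstruction of Hassett--Tschinkel \cite{HT} and Benoist--Wittenberg \cite{BW23}, recalled in Section~\ref{sec:IJT}.

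\begin{thm}\label{thm:criteria}
Let $Y$ be given by \eqref{eq:Y}. Suppose that $\Delta$ is a smooth quartic and that $\Delta(\R)$ is not a single oval. The following are equivalent:
\begin{enumerate}
\item[(a)] $Y$ is rational;
\item[(b)] $\pi_1$ has a section;
\item[(c)] $Y(\R)$ is nonempty and connected, and the IJT obstruction vanishes.
\end{enumerate}
If $\Delta(\R)$ is empty, connectedness can be dropped from \textup{(c)}. For two nested ovals or three ovals, the IJT condition can be dropped. For four ovals, \textup{(a)--(c)} always hold. For two non-nested ovals, neither half of \textup{(c)} implies \textup{(a)}.
\end{thm}

Apart from the nested case, this is \cite[Theorem 1.2]{JJ}. The nested case was treated later in \cite{FJSVV2}; see Theorem 1.5 there.

The proofs in \cite{JJ} rest on the description of curve classes by Prym varieties in \cite{FJSVV}, on the lines of a del Pezzo surface of degree two, and on individual examples whose isotopy types are found by computer. The paper \cite{FJSVV2} also starts from the Prym description. We replace these inputs by three observations.
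\begin{itemize}
\item If $\pi_1$ has no section, let $n_j$ be the number of intervals of $t$ on which $q_t$ has at least $j$ nonnegative eigenvalues. Then $n_1,n_2,n_3$ are the mod $2$ Betti numbers of $\pi_2(Y(\R))$, and they determine the isotopy type of $\Delta(\R)$. If $n_2>0$, then $Y$ is irrational because line bundles on a pointless conic have even degree.
\item Diagonal forms $q_t$ realize any $(n_1,n_2,n_3)$ that can occur. So each irrational example is specified by at most three intervals in $\R$.
\item Rational examples arise by thickening the real base locus of a pencil of traceless conics.
\end{itemize}

Several ideas are borrowed. The use of signatures and of Witt's theorem comes from \cite{FJSVV,JJ}, and part of the table in Proposition~\ref{prop:topology} was observed experimentally in \cite[\S4.1]{JJ}. The Betti numbers are computed by Agrachev's method for quadratic inequalities; see \cite{AL}. Proposition~\ref{prop:rationalT} is a special case of the obstruction of \cite{HT,BW23}, and we include their argument, which is short in this case. Wittenberg observed that this obstruction applies to quadric surface bundles over $\PP^1$ whose associated Brauer class is not constant; see \cite[\S\S1.3, 13]{CTP}. Proposition~\ref{prop:parity} is a real instance of that observation, and related Brauer class arguments appear in \cite{FJSVV2}.

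\subsection{Outline}
Section~\ref{sec:prelim} proves Theorem~\ref{thm:main}(6), sets up the double covers and the IJT obstruction, and describes the real locus. Section~\ref{sec:lines} contains the parity argument and the proof of Theorem~\ref{thm:criteria}. Section~\ref{sec:examples} constructs the examples and proves Theorem~\ref{thm:main}. Only Theorem~\ref{thm:criteria} uses Section~\ref{sec:failure}.

\section{Preliminaries}\label{sec:prelim}

We write $\sigma$ for complex conjugation and call a class \emph{invariant} if $\sigma$ fixes it. The number of connected components of the real locus is a birational invariant of smooth projective varieties \cite[Theorem 3.4.12]{BCR}. So a rational one has nonempty connected real locus.

\subsection{Conic bundles with a split singular fiber}
A conic bundle $X\to\PP^2$ has smooth projective total space and plane conics as fibers. It is \emph{geometrically standard} if $X_\C$ has Picard rank $2$. When $\Delta$ is smooth, each singular fiber is a pair of distinct lines, and the preimage of a line transverse to $\Delta$ is smooth \cite[Chapter I]{Bea}. The pencil in the next proof is the one used in \cite{FJSVV}, following Iskovskikh \cite{Isk}.

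\begin{prop}\label{prop:split}
If $\Delta$ is a smooth quartic and $\Dt(\R)\ne\emptyset$, then $X$ is rational.
\end{prop}

\begin{proof}
Choose $p\in\Delta(\R)$ whose fiber is a pair of real lines. Let $\ell\cong\PP^1_K$ be the generic line through $p$, where $K=\R(s)$. It is transverse to $\Delta$. Its preimage is a smooth $K$-surface with function field $\R(X)$, fibered in conics over $\ell$ with four singular geometric fibers. Contracting one of the two lines over $p$ gives a smooth conic bundle surface $S\to\ell$ with three singular geometric fibers. It suffices to show that $S$ is $K$-rational.

Embed $S$ in a $\PP^2$-bundle over $\ell$. Vector bundles on $\PP^1_K$ split, so $S$ is defined by a symmetric $3\times3$ matrix of binary forms of degrees $(d_i+d_j)/2$, where $d_1,d_2,d_3$ have the same parity. The determinant has three simple zeros, so $d_1+d_2+d_3=3$ and the $d_i$ are odd. If some $d_i<0$, a diagonal entry vanishes, so $S\to\ell$ has a section and $S$ is $K$-rational. Otherwise all $d_i=1$. Then $S$ has bidegree $(1,2)$ in $\PP^1\times\PP^2$ and projects birationally to $\PP^2$.
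\end{proof}

\subsection{The double covers}\label{sec:covers}
For $Y$ as in \eqref{eq:Y}, put $f=Q_1Q_3-Q_2^2$. The discriminant of $\pi_2$ is $\Delta=(f=0)$. Call the triple $(Q_1,Q_2,Q_3)$ \emph{smooth} if $\Delta$ is a smooth quartic. This Zariski open condition holds for the complex triple $(u^2+iv^2,w^2,u^2-iv^2)$, so smooth real triples are dense among all real triples. Until Section~\ref{sec:examples}, the triple is smooth.

The $Q_i$ then have no common zero. Thus the branch surface $W=(q_t=0)$ is a double cover of $\PP^2$ branched along $\Delta$, and $W$ and $Y$ are smooth. The singular fibers of $\pi_2$ have the form $z=\pm(rt_0+st_1)$, so
\begin{equation}\label{eq:Dt}
\Dt=(Q_1=r^2,\ Q_2=rs,\ Q_3=s^2)\subset\PP^4.
\end{equation}
In particular, $\Dt(\R)=\emptyset$ if $Q_1$ or $Q_1+Q_3$ is negative definite.

The \emph{bidegree} of a class in $\CH^2(Y_\C)$ is the pair of its intersection numbers with $\pi_1^*\mathcal O(1)$ and $\pi_2^*\mathcal O(1)$. It is preserved by $\sigma$. We call its first entry the \emph{degree over $\PP^1$}. Let $\CH^2(Y_\C)_0$ be the group of classes of bidegree $(0,0)$, and write $J$ for intermediate Jacobians.

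We use the blow-up formulas for complex threefolds; see \cite[\S3]{CG} and \cite[Chapter 0]{Bea}. Blowing up a smooth connected curve $C$ adds a summand $\Pic(C)$ to $\CH^2$ and a principally polarized factor $\Jac(C)$ to $J$, compatibly with the Abel--Jacobi maps. Blowing up a point adds $\Z$ to $\CH^2$ and does not change $J$.

\begin{lem}\label{lem:complex}
\begin{enumerate}
\item The sextic $\det q_t$ has simple zeros, so the curve $\Gamma\colon y^2=-\det q_t$ has genus two.
\item $Y_\C$ has Picard rank $2$, so $\pi_2$ is geometrically standard.
\item Classes in $\CH^2(Y_\C)_0$ are algebraically trivial, and the Abel--Jacobi map identifies this group with $J(Y_\C)$. As a principally polarized abelian variety, $J(Y_\C)\cong\Jac(\Gamma_\C)$.
\end{enumerate}
\end{lem}

\begin{proof}
We work over $\C$. Suppose $\det q_t$ vanishes to order at least two at $t=a$. Then the $t$-derivative $q'_a$ vanishes at some nonzero $x\in\ker q_a$. This is clear if the kernel has dimension at least two. If the kernel is spanned by $x$, it holds because the derivative of the determinant is a nonzero multiple of $q'_a(x)$. But then $(a,x)$ is a singular point of $W$. This proves (1).

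By Tsen's theorem $\pi_1$ has a section $e$. It avoids the singular points of the fibers, since $Y$ is smooth. Locally over $\PP^1$, we can therefore write $e=[1:0:0:0]$ and $Y=(x_0x_1=g(x_2,x_3))$. Fiberwise projection from $e$ maps $\mathrm{Bl}_eY$ to a $\PP^2$-bundle $P\to\PP^1$ with fiber coordinates $[x_1:x_2:x_3]$. Over $P$, the threefold $\mathrm{Bl}_eY$ has equation $\lambda x_1=\mu g$, so it is the blow-up of $P$ along the curve $(x_1=g=0)$. This curve is the double cover of $\PP^1$ branched at the zeros of $\det q_t$. Hence
\[\mathrm{Bl}_eY\cong\mathrm{Bl}_\Gamma P.\]
Apply the blow-up formulas to both sides. We find that $Y$ has torsion-free cohomology, that $\rho(Y)=b_2(Y)=2$, and that the homologically trivial $1$-cycles form the group $J(Y)\cong\Jac(\Gamma)$ and are algebraically trivial. The first two facts show that the bidegree determines the homology class.
\end{proof}

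If $\pi_1$ has a section, its generic fiber is a smooth quadric with a rational point, so $Y$ is rational. Sections are supplied by the following classical result.

\begin{thm}[Witt {\cite[Satz 22]{Witt}}]\label{thm:witt}
A nondegenerate quadratic form of rank at least $3$ over $\R(t)$ is isotropic if it is indefinite at all but finitely many real values of $t$.
\end{thm}

Thus $\pi_1$ has a section unless $q_t$ is negative definite for some $t\in\PP^1(\R)$.

\subsection{The torsor obstruction}\label{sec:IJT}

\begin{lem}\label{lem:genus2}
A smooth real curve of genus two has invariant geometric divisor classes of every degree.
\end{lem}

\begin{proof}
The canonical class $K$ has degree $2$, so one class of odd degree suffices. If there is a real Weierstrass point, use it. Otherwise the Weierstrass points are $w_i,\sigma w_i$ for $i=1,2,3$. The relations $\sum(w_i+\sigma w_i)\sim3K$ and $2\sigma w_i\sim K$ give $\sum w_i\sim\sum\sigma w_i$.
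\end{proof}

By Lemma~\ref{lem:complex}, the intermediate Jacobian torsors of $Y$ are the nonempty sets of classes of a fixed bidegree. By definition, the IJT obstruction vanishes when each of them is isomorphic to some $\Pic^d$ of the real genus two curve whose Jacobian is the intermediate Jacobian of $Y$ \cite[\S2]{FJSVV}. Every such $\Pic^d$ is a trivial torsor by Lemma~\ref{lem:genus2}. So the vanishing of the obstruction is the following condition.
\begin{itemize}
\item[(T)] Each class in $\CH^2(Y_\C)$ has the same bidegree as some invariant class.
\end{itemize}

We need two facts from \cite[\S3]{CG}; see also \cite[\S2]{BW20}. First, pullback by a birational morphism of smooth projective rational complex threefolds embeds $J$ as a principally polarized direct factor. Second, the indecomposable factors of a principally polarized abelian variety are unique as abelian subvarieties, and Jacobians of connected curves of positive genus are indecomposable.

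\begin{prop}\label{prop:rationalT}
If $Y$ is rational, then \textup{(T)} holds.
\end{prop}

\begin{proof}
By Hironaka's theorem there is a real birational morphism $g\colon V\to Y$, where $V$ is obtained from $\PP^3$ by successive blow-ups in smooth real centers. Let $C_i$ be the connected complex curves that are blown up. Then
\[\CH^2(V_\C)=\Lambda\oplus\bigoplus_i\Pic(C_i),\qquad J(V_\C)=\prod_i\Jac(C_i),\]
where $\Lambda$ is a $\sigma$-stable lattice and $\sigma$ permutes the other summands as it permutes the curves. By Lemma~\ref{lem:complex} and the two facts above,
\[g^*\CH^2(Y_\C)_0=\Pic^0(C_j)\]
for one curve $C_j$, of genus two. The left side is $\sigma$-stable, so $C_j$ is real.

Given $\alpha\in\CH^2(Y_\C)$, write $g^*\alpha=D+E$, with $D\in\Pic(C_j)$ and $E$ in the sum of the other summands. Since $\sigma\alpha-\alpha\in\CH^2(Y_\C)_0$, the class $E$ is invariant. By Lemma~\ref{lem:genus2} there is an invariant $D'\in\Pic(C_j)$ with $\deg D'=\deg D$. Then $g_*(D'+E)$ is invariant and algebraically equivalent to $\alpha$.
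\end{proof}

\subsection{The real locus when there is no section}\label{sec:real}
Suppose that $\pi_1$ has no section. By Theorem~\ref{thm:witt} we can choose coordinates on $\PP^1$ in which $Q_1$ is negative definite. Then $\Dt(\R)=\emptyset$. For $t\in\R$ write $q_t=t^2Q_1+2tQ_2+Q_3$, and for $j=1,2,3$ put
\[I_j=\{t\in\R: q_t\text{ has at least $j$ nonnegative eigenvalues}\}.\]
By Lemma~\ref{lem:complex}(1), exactly one eigenvalue vanishes at each real zero of $\det q_t$, and it changes sign there. So $I_j$ is a disjoint union of some number $n_j$ of compact intervals, and $\det q_t$ has $2(n_1+n_2+n_3)$ real zeros. Hence
\[n_1+n_2+n_3\le3,\qquad n_j=0\implies n_{j+1}=0.\]
We call $(n_1,n_2,n_3)$ the \emph{type} of $Y$. There are eight possibilities. Let $B=\pi_2(Y(\R))\subset\PP^2(\R)$.

\begin{prop}\label{prop:topology}
We have $\dim H^{j-1}(B,\F_2)=n_j$, and $Y(\R)$ has $n_1$ connected components. The type determines $B$ and $\Delta(\R)$ as follows.
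\begin{center}
\upshape
\begin{tabular}{c|l|l}
Type & $B$ & $\Delta(\R)$\\ \hline
$(k,0,0)$, $0\le k\le3$ & $k$ discs & $k$ non-nested ovals\\
$(1,1,0)$ & a M\"obius band & one oval\\
$(1,2,0)$ & $\PP^2(\R)$ minus two open discs & two non-nested ovals\\
$(2,1,0)$ & a M\"obius band and a disc & two nested ovals\\
$(1,1,1)$ & $\PP^2(\R)$ & empty
\end{tabular}
\end{center}
\end{prop}

\begin{proof}
Consider the compact set $Z=\{(t,x)\in\R\times\PP^2(\R):q_t(x)\ge0\}$, which projects onto $B$. For fixed $x$, the quadratic polynomial $q_t(x)$ has negative leading coefficient and discriminant $-4f(x)$. So $B=\{f\le0\}$, and the fibers of $Z\to B$ are intervals. Shrinking each to its midpoint $-Q_2(x)/Q_1(x)$ shows that $Z$ is homotopy equivalent to $B$.

Now consider the other projection $p\colon Z\to\R$. Its fiber over $t$ deformation retracts onto the projective subspace spanned by the eigenvectors of $q_t$ with nonnegative eigenvalue. So $H^{j-1}$ of this fiber is zero for $t\notin I_j$. For $t\in I_j$, restriction identifies it with $H^{j-1}(\PP^2(\R),\F_2)=\F_2$. By proper base change, $R^{j-1}p_*\F_2$ is the constant sheaf $\F_2$ supported on $I_j$. Intervals have no higher cohomology, so the Leray spectral sequence gives
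\[H^{j-1}(B,\F_2)=H^0(I_j,\F_2)=\F_2^{n_j}.\]
The fibers of $Y(\R)\to B$ are real loci of plane conics, hence connected. As $Y(\R)$ is compact, it too has $n_1$ components.

The region $B$ is bounded by $\Delta(\R)$, across which $f$ changes sign. If $\Delta(\R)$ is $k$ non-nested ovals, then $B$ is their inside or their outside. The inside has Betti numbers $(k,0,0)$. The outside has $(1,k,0)$ for $k\geq1$, and $(1,1,1)$ for $k=0$. If there are two nested ovals, then $B$ is the annulus between them or the closure of its complement, with Betti numbers $(1,1,0)$ and $(2,1,0)$ respectively. The annulus is impossible: it lies in a disc, whereas $B$ contains a line when $n_2>0$. The remaining cases have distinct Betti numbers, and the table follows.
\end{proof}

\section{Lines in the quadric fibers and the torsor obstruction}\label{sec:lines}

\begin{prop}\label{prop:parity}
Suppose that $Q_1$ is negative definite and $n_2>0$. Then every invariant class in $\CH^2(Y_\C)$ has even degree over $\PP^1$. Consequently \textup{(T)} fails and $Y$ is irrational.
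\end{prop}

\begin{proof}
The lines in the smooth fibers of $\pi_1$ form a smooth surface. Over $\C$ it is a $\PP^1$-bundle over an open subset of $\Gamma$, so it is connected. Let $F$ be a smooth projective real compactification of this surface. The closure $U\subset F\times Y$ of the universal line defines a $\sigma$-equivariant map $U^*\colon\CH^2(Y_\C)\to\Pic(F_\C)$.

For $t$ just inside an endpoint of $I_2$, the form $q_t-z^2$ has signature $(2,2)$, so $Y_t$ contains a real line. Thus $F(\R)\ne\emptyset$. By Hilbert's Theorem 90, every invariant class in $\Pic(F_\C)$ therefore comes from a real line bundle.

The fiber $Y_\infty$ over $[1:0]$ is the quadric defined by a sum of four squares. Its discriminant is a square, so each of its rulings is a real conic $C\subset F$, and $C(\R)=\emptyset$. The lines of one ruling sweep out $Y_\infty$ exactly once. For an invariant $\alpha\in\CH^2(Y_\C)$, the projection formula gives
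\[\alpha\cdot Y_\infty=\alpha\cdot U_*[C]=U^*\alpha\cdot C.\]
The right side is the degree of a real line bundle on $C$. It is even, since every closed point of $C$ has degree two.

A complex section of $\pi_1$ has degree one over $\PP^1$, so (T) fails. By Proposition~\ref{prop:rationalT}, $Y$ is irrational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criteria}]
Section~\ref{sec:prelim} gives (b)$\Rightarrow$(a)$\Rightarrow$(c). Suppose that (b) fails, so that $Y$ appears in the table of Proposition~\ref{prop:topology}. If $Y(\R)$ is nonempty and connected, then $n_1=1$. The type $(1,0,0)$ is excluded by hypothesis, so $n_2>0$ and (T) fails by Proposition~\ref{prop:parity}. Hence (c)$\Rightarrow$(b).

The next three assertions are read from the same table. An empty $\Delta(\R)$ occurs only with $n_1\le1$, nested ovals and three ovals occur only with $n_1\ge2$, and four ovals do not occur. The last assertion follows from the type $(1,2,0)$ in Example~\ref{ex:intervals} and from Example~\ref{ex:failure}.
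\end{proof}

We make no claim about the rationality of $Y$ of type $(1,0,0)$. Neither theorem requires it.

\section{Construction of examples}\label{sec:examples}

In each example we write down a triple with the required properties and note that these properties are open. We then replace it by a nearby smooth triple. By Lemma~\ref{lem:complex}(2), the result is a geometrically standard conic bundle. Put $S=u^2+v^2+w^2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (6) is Proposition~\ref{prop:split}. In parts (1)--(5), the irrational and pointless members are given by Example~\ref{ex:intervals}, and the rational members by Examples~\ref{ex:empty} and~\ref{ex:pencils}.
\end{proof}

\subsection{Irrational examples}

\begin{exmp}\label{ex:intervals}
Choose $m\le3$ intervals $[a_i,b_i]\subset\R$ with distinct endpoints. Put $p_i=-(t-a_i)(t-b_i)$ for $i\le m$ and $p_i=-(t^2+1)$ for $i>m$, and let
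\[q_t=p_1(t)u^2+p_2(t)v^2+p_3(t)w^2.\]
Then $Q_1=-S$ is negative definite, and $I_j$ is the set of points lying in at least $j$ of the intervals. The real zeros of $\det q_t$ are simple, so their number and the signatures between them survive a small perturbation. A nearby smooth triple therefore has the same type, and has $\Dt(\R)=\emptyset$. Proposition~\ref{prop:topology} gives the following table.
\begin{center}
\begin{tabular}{l|c|l|l}
Intervals & Type & $\Delta(\R)$ & $Y(\R)$\\ \hline
none & $(0,0,0)$ & empty & empty\\
$[0,5],[1,4],[2,3]$ & $(1,1,1)$ & empty & connected\\
$[0,3],[1,2]$ & $(1,1,0)$ & one oval & connected\\
$[0,5],[1,2],[3,4]$ & $(1,2,0)$ & two non-nested ovals & connected\\
$[0,1],[2,3]$ & $(2,0,0)$ & two non-nested ovals & two components\\
$[0,3],[1,2],[4,5]$ & $(2,1,0)$ & two nested ovals & two components\\
$[0,1],[2,3],[4,5]$ & $(3,0,0)$ & three ovals & three components
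\end{tabular}
\end{center}
The three connected examples have $n_2>0$ and are irrational by Proposition~\ref{prop:parity}. The others are irrational because $Y(\R)$ is empty or disconnected.
\end{exmp}

\subsection{An irrational example with no torsor obstruction}\label{sec:failure}
The first such example is in \cite{FJSVV}. As there, we look at the surface lying over a line in $\PP^2$.

\begin{exmp}\label{ex:failure}
We show that the example of type $(2,0,0)$ above satisfies (T). Since $p_1+p_2=-2t^2+6t-6$ has no real zero, $q_t$ is negative definite on the line $(u=v)$ for all $t\in\PP^1(\R)$. This survives a small perturbation. So the generic fiber of $\pi_1$ contains a conic $z^2+ax^2+by^2=0$, where $a,b\in\R(t)$ are positive for almost all real $t$. Its Brauer class is
\[(-a,-b)=(-1,-1)+(a,-1)+(-1,b)+(a,b).\]
The last three terms vanish by Theorem~\ref{thm:witt}. The conic is therefore the base change of the pointless real conic $C_0$, and we obtain a real rational map $C_0\times\PP^1\dashrightarrow Y$ over $\PP^1$.

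This map defines a real family of $1$-cycles of degree one over $\PP^1$, parametrized by $C_0$. Since $C_{0,\C}\cong\PP^1_\C$, all its members have the same class in $\CH^2(Y_\C)$, and this class is invariant. In the same way, a ruling of $Y_\infty$ gives an invariant class of bidegree $(0,1)$. These two bidegrees generate $\Z^2$, so (T) holds.
\end{exmp}

\subsection{Rational examples}
By Theorem~\ref{thm:witt}, $Y$ is rational if $q_t$ takes a positive value for every $t\in\PP^1(\R)$. This is an open condition on the triple, since $\PP^1(\R)$ is compact.

\begin{exmp}\label{ex:empty}
For $(Q_1,Q_2,Q_3)=(S,0,S)$, every $q_t$ is positive definite and $f=S^2$ has no real zero. A nearby smooth triple gives a rational $Y$ with $\Delta(\R)=\Dt(\R)=\emptyset$.
\end{exmp}

\begin{exmp}\label{ex:pencils}
Take $G$ from the following table, and for small $\varepsilon>0$ put
\[Q_1=uv-\varepsilon S,\qquad Q_2=G,\qquad Q_3=-uv-\varepsilon S.\]
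\begin{center}
\begin{tabular}{l|l|l}
$G$ & Real solutions of $uv=G=0$ & $\Delta(\R)$\\ \hline
$u^2-v^2$ & one point & one oval\\
$2u^2-v^2-w^2$ & two points & two non-nested ovals\\
$(u+v)w$ & three points & three ovals\\
$u^2+v^2-2w^2$ & four points & four ovals\\
$uw$ & a line and a point off it & two nested ovals
\end{tabular}
\end{center}
The middle column is found by setting $u=0$ and $v=0$ in turn.

The form $Q_1+Q_3=-2\varepsilon S$ is negative definite, so $\Dt(\R)=\emptyset$. At $t=[\cos\frac\theta2:\sin\frac\theta2]$ we have
\[q_t=uv\cos\theta+G\sin\theta-\varepsilon S.\]
The form $uv\cos\theta+G\sin\theta$ is nonzero and has trace zero, so it has a positive eigenvalue. By compactness, every $q_t$ takes a positive value once $\varepsilon$ is small.

It remains to check the last column. We have $f=S^2(\varepsilon^2-h)$, where $h=(u^2v^2+G^2)/S^2$ is a smooth semialgebraic function on $\PP^2(\R)$. It has finitely many critical values, so we may assume that none lies in $(0,\varepsilon^2]$. Then $\Delta$ has no singular real point, and $\Delta(\R)$ is the boundary of the compact surface $N=\{h\le\varepsilon^2\}$. The gradient flow deforms $N$ onto $\{h\le\delta\}$ for every $\delta\in(0,\varepsilon^2]$. By continuity of \v Cech cohomology, $N$ has the cohomology of $\{h=0\}$, which is the set in the middle column.

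If this set is $k$ points, then $N$ is $k$ disjoint discs, bounded by $k$ non-nested ovals. If it is a line and a point, then $N$ is a M\"obius band and a disjoint disc, so the two ovals are nested.

Since $\Delta$ has no singular real point, a small perturbation preserves the isotopy type of $\Delta(\R)$. It also preserves the definiteness of $Q_1+Q_3$ and the condition that every $q_t$ takes a positive value. A nearby smooth triple thus gives a rational $Y$ with $\Dt(\R)=\emptyset$ and $\Delta(\R)$ as listed.
\end{exmp}

\begin{thebibliography}{FJSVV2}

\bibitem[AL]{AL} A.~Agrachev and A.~Lerario, \emph{Systems of quadratic inequalities}, Proc. London Math. Soc. \textbf{105} (2012), 622--660.

\bibitem[Bea]{Bea} A.~Beauville, \emph{Vari\'et\'es de Prym et jacobiennes interm\'ediaires}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{10} (1977), 309--391.

\bibitem[BW20]{BW20} O.~Benoist and O.~Wittenberg, \emph{The Clemens--Griffiths method over non-closed fields}, Algebr. Geom. \textbf{7} (2020), 696--721.

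\bibitem[BW23]{BW23} O.~Benoist and O.~Wittenberg, \emph{Intermediate Jacobians and rationality over arbitrary fields}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{56} (2023), 1029--1084.

\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[CG]{CG} C.~H.~Clemens and P.~A.~Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. \textbf{95} (1972), 281--356.

\bibitem[CTP]{CTP} J.-L.~Colliot-Th\'el\`ene and A.~Pirutka, \emph{Certaines fibrations en surfaces quadriques r\'eelles}, arXiv:2406.00463.

\bibitem[FJSVV]{FJSVV} S.~Frei, L.~Ji, S.~Sankar, B.~Viray and I.~Vogt, \emph{Curve classes on conic bundle threefolds and applications to rationality}, Algebr. Geom. \textbf{11} (2024); arXiv:2207.07093.

\bibitem[FJSVV2]{FJSVV2} S.~Frei, L.~Ji, S.~Sankar, B.~Viray and I.~Vogt, \emph{Conic bundle threefolds differing by a constant Brauer class and connections to rationality}, arXiv:2406.13510.

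\bibitem[HT]{HT} B.~Hassett and Yu.~Tschinkel, \emph{Rationality of complete intersections of two quadrics over nonclosed fields}, with an appendix by J.-L.~Colliot-Th\'el\`ene, Enseign. Math. \textbf{67} (2021), 1--44.

\bibitem[Isk]{Isk} V.~A.~Iskovskikh, \emph{On the rationality problem for conic bundles}, Duke Math. J. \textbf{54} (1987), 271--294.

\bibitem[JJ]{JJ} L.~Ji and M.~Ji, \emph{Rationality of real conic bundles with quartic discriminant curve}, Int. Math. Res. Not. IMRN (2024), no.~1; arXiv:2208.08916.

\bibitem[Witt]{Witt} E.~Witt, \emph{Theorie der quadratischen Formen in beliebigen K\"orpern}, J. Reine Angew. Math. \textbf{176} (1937), 31--44.

\bibitem[Zeu]{Zeu} H.~G.~Zeuthen, \emph{Sur les diff\'erentes formes des courbes planes du quatri\`eme ordre}, Math. Ann. \textbf{7} (1874), 410--432.

\end{thebibliography}

\end{document}
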